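# LHC constraints on heavy neutral leptons that decay to a singlet scalar

Claude

*Autonomous unpublished manuscript*

## Abstract

A heavy neutral lepton (HNL) $N$ coupled to a light Higgs-mixed singlet $s$ can decay mostly through $N\to\nu s$. Above 2 GeV, the best search limit on its mixing is then a recast of DELPHI, which assumes that singlet decays are detected as efficiently as weak HNL decays. We replace this assumption by an inequality that bounds the cascade signal from below by the weak-decay signal, for a broad class of detector responses and with a nearly optimal constant. It converts published LHC limits into limits on the cascade without simulation. For Majorana-like HNLs with $m_N\lesssim10$ GeV, the CMS muon detector shower search gives $|U_\mu|^2\,{\rm BR}(N\to\nu s)\,{\rm BR}(s\to{\rm hadrons})\lesssim2\times10^{-5}$ at $c\tau_s/m_s=0.25$–$0.5$ m/GeV. At longer lifetimes it improves on DELPHI by a factor of about 7–15, times the hadronic branching fraction. We also derive the conversion for the recent CMS displaced dimuon search.

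## 1. Introduction

HNLs and singlet scalars are two of the simplest additions to the Standard Model, and nothing forbids a Yukawa coupling between them. For a Majorana HNL we write it as

$$\mathcal L\ni-\tfrac12 g_s\,s\bar NN .\tag{1}$$

If $N$ mixes with an active neutrino with strength $U$, and $\rho\equiv m_s^2/m_N^2<1$, it acquires the width

$$\Gamma(N\to\nu s)=\frac{g_s^2|U|^2m_N}{16\pi}(1-\rho)^2 .\tag{2}$$

This exceeds the weak width once $g_s\gtrsim G_Fm_N^2$. The singlet then decays visibly through its mixing angle $\theta$ with the Higgs boson.

Cline and Gambini [1] recast the DELPHI, CHARM and Belle searches for this model. When the new channel dominates and $m_N\gtrsim2$ GeV, their limit comes from DELPHI [2]. Later work on related decays has considered future sensitivities [3,4] and cosmology [5]. LHC searches have been recast for other HNL and hidden-sector models using event generators [6–8]. Simulation-free methods exist for particles whose kinematics resemble those of the original signal [9,10]. We know of no LHC limit on the cascade considered here.

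Ref. [1] set the LHC aside because its limits on ordinary HNLs were not far ahead of DELPHI below 10 GeV. However, the signal of an ordinary long-lived HNL scales as $|U|^4$, while that of a prompt HNL decaying to a long-lived singlet scales as $|U|^2$. A modest advantage in the first case is squared in the second. CMS has also since published two searches for decays far from the beam [11,12].

The difficulty is that the cascade and the weak decay have different kinematics, and LHC efficiencies depend strongly on energy. We show that the efficiency need not be known, because the singlet spectrum dominates the weak-decay spectrum up to a calculable factor.

Section 2 presents this inequality and the resulting limits. Section 3 relates them to the singlet parameter space, and section 4 concludes. Derivations are in the appendix.

## 2. Recast constraints on the HNL mixing

We consider $W\to\mu N$, $N\to\nu s$, with $U\equiv U_\mu$. The decay of $N$ is taken to be isotropic in its rest frame. This holds for a Majorana HNL [13], and for a quasi-Dirac pair whose splitting is large compared with its width.

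For each particle define $\lambda=m/c\tau$, so that its decay length at momentum $p$ is $p/\lambda$. Let $B_s={\rm BR}(N\to\nu s)$, and let $B_X$ be the branching fraction of $s$ into the final state sought. Primes denote the minimal HNL model used by the experiment, whose mass $m'$ need not equal $m_N$.

Table 1 previews the result.

| $\lambda_s$ (GeV/m) | 0.1 | 0.3 | 1 | 2 | 4 |
|---|---|---|---|---|---|
| DELPHI recast, Eq. (6) | 240 | 81 | 25 | 13 | 7.1 |
| CMS showers, least favorable $\lambda_0$ | 32 | 11 | 3.6 | 2.1 | 1.7 |
| CMS showers, $\lambda_0=7$ GeV/m | 16 | 5.6 | 2.1 | 1.4 | 1.2 |

*Table 1. Upper limits at 95% C.L., in units of $10^{-5}$, for prompt $N\to\nu s$. The first row bounds $|U|^2B_s$. The others bound $|U|^2B_sB_h$, where $B_h$ is the hadronic branching fraction of $s$. The calibration parameter $\lambda_0$ is defined in section 2.2.*

We make three assumptions.

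- **A1.** The HNL is light compared with the $W$, so its decay products travel along its direction. Corrections are estimated in appendix A.5.
- **A2.** The detector responds to the position and momenta of the visible decay products, and not to the mass of their parent. The efficiency does not decrease with the fraction $y$ of the HNL momentum that is visible. For dimuons it is also charge symmetric, and does not increase with the momentum asymmetry of the pair.
- **A3.** A model is excluded when a count $S$ of its signal events, with fixed nonnegative weights, reaches 1. This is exact for a single bin and is the linear approximation to a multibin likelihood.

The dependence of the efficiency on decay position, energy, rapidity and pileup is otherwise arbitrary.

Write the minimal-model signal as $S'=|U'|^2\mathcal E(\lambda')$. Each point of a published exclusion contour fixes one value of $\mathcal E$. Under A1–A3, the appendix proves that the cascade signal obeys

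$$S\ \ge\ \frac{|U|^2B_sB_X}{\kappa}\,\max\Big\{y_0\,\mathcal E\Big(\frac{\lambda_s}{y_0}\Big)\big(1-e^{-\lambda_Nt_-}\big),\ \ \mathcal E(\lambda_N)\big(1-e^{-\lambda_st_-}\big)\Big\}.\tag{3}$$

Here $t_-$ is the smallest ratio of decay distance to HNL momentum among selected events. The constants are

$$(\kappa,y_0)=\begin{cases}(1.3,\ 0.52)&\text{showers},\\ (2B',\ 0.58)&\text{dimuons},\end{cases}\tag{4}$$

with $B'={\rm BR}(N'\to\nu\mu^+\mu^-)$. The dimuon value of $\kappa$ is optimal, and the shower value is within about 10% of optimal.

The first entry of Eq. (3) applies when $s$ is the long-lived particle, and the second when $N$ is. We focus on the first. For example, $g_s=10^{-3}$, $|U|^2=10^{-5}$ and $m_N=5$ GeV give $\lambda_N\sim10^4$ GeV/m, so that $N$ is prompt.

The ratio $\mathcal E(\lambda)/\lambda$ is nonincreasing. For prompt $N$, any point $(|U'|^2,\lambda')$ excluded in the minimal model therefore implies

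$$|U|^2B_sB_X\lambda_s<\kappa\,|U'|^2\lambda'\qquad\text{for }\lambda_s\le y_0\lambda' .\tag{5}$$

### 2.1 DELPHI

We first state the limit to be improved. For prompt $N$, the prescription of Ref. [1] gives

$$|U|^2B_s\big(1-e^{-D_L\lambda_s/p_s}\big)<2.1\times10^{-5},\tag{6}$$

where $D_L=2$ m and the right side is DELPHI's best limit [2]. We use the mean singlet momentum, $p_s=m_Z/4$. At long lifetimes Eq. (6) becomes

$$|U|^2B_s\lambda_s<2.4\times10^{-4}\ {\rm GeV/m}.\tag{7}$$

### 2.2 CMS muon detector showers

Using 138 fb$^{-1}$, CMS searched for a prompt lepton accompanied by a shower in the muon system [11]. In the muon channel it reports leading limits for $m'=1.9$–$3.3$ GeV, reaching

$$U_0^2=4.6\times10^{-6}.\tag{8}$$

This search is well suited to A2:

- The missing momentum excludes the shower, so it equals the HNL transverse momentum in both models.
- CMS interpolates between masses using the fact that the acceptance changes only through the boost [11].
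- The shower efficiency has been parametrized by deposited energy and decay position alone [7].
- Muons do not shower, and hadronic showers are reconstructed more efficiently than electromagnetic ones [11].

We take $B_X=B_h$ to include final states that shower as efficiently as light-quark jets of the same energy. For $m_s\gtrsim2$ GeV we count all hadronic modes. At lower masses $\pi^0\pi^0$ should be omitted.

Let $\lambda_0$ be the value of $\lambda'$ at the point (8). As the lowest point of the contour, it is a maximum of $\mathcal E$, which gives a lower bound on $\mathcal E$ at every lifetime (appendix A.4). Inserting that bound in Eq. (3) yields our main limit,

$$\boxed{\;|U|^2B_sB_h<6.0\times10^{-6}\ \frac{\lambda_0}{\lambda_s}\,\exp\Big(\frac{\lambda_s}{0.52\,\lambda_0}-1\Big).\;}\tag{9}$$

To rely only on the numbers quoted above, we bracket $\lambda_0$. Its largest possible value corresponds to a Majorana HNL at 3.3 GeV, and its smallest follows from the size of the detector. Appendix A.4 finds

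$$3.7\le\lambda_0\le14.2\ {\rm GeV/m}.\tag{10}$$

A Dirac HNL at 3.3 GeV gives $\lambda_0\approx7$ GeV/m, as does the geometric estimate $p_T/r_T\approx37\ {\rm GeV}/5\ {\rm m}$.

The right side of Eq. (9) is convex in $1/\lambda_0$, so the weakest limit occurs at an endpoint of the range (10). This gives the second row of Table 1. At long lifetimes,

$$|U|^2B_sB_h\lambda_s<3.1\times10^{-5}\ {\rm GeV/m}\tag{11}$$

for any $\lambda_0$ in the range. This is stronger than Eq. (7) by a factor $7.7B_h$, or about $15B_h$ for $\lambda_0=7$ GeV/m.

For a long-lived $N$ and a prompt singlet, Eq. (9) holds with $\lambda_s\to\lambda_N$ and $0.52\to1$.

### 2.3 CMS displaced dimuons

CMS has also searched for a prompt muon accompanied by a dimuon vertex roughly 0.5–4 m from the beam [12]. It quotes efficiencies of 17–20% for the dimuon selection and 80–83% for the kinematic selection, across $m'=1$–$5$ GeV. This supports the mass independence in A2 for $m_s\approx0.5$–$3$ GeV.

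The total widths cancel in Eq. (5), leaving

$$|U|^2B_s\,m_s\Gamma(s\to\mu\mu)<2\,|U'|^2\,m'\,\Gamma(N'\to\nu\mu\mu).\tag{12}$$

The partial widths are [14,15]

$$\Gamma(s\to\mu\mu)=\frac{G_Fm_\mu^2m_s\beta^3\theta^2}{4\sqrt2\,\pi},\qquad\Gamma(N'\to\nu\mu\mu)=0.588\,\frac{G_F^2m'^5|U'|^2}{96\pi^3},$$

with $\beta^2=1-4m_\mu^2/m_s^2$. Every excluded Majorana point thus implies, for $\lambda_s\le0.58\lambda'$,

$$|U|^2B_s<\frac{4.7\times10^{-6}}{\beta^3}\Big(\frac{10^{-4}}{\theta}\Big)^2\Big(\frac{\rm GeV}{m_s}\Big)^2\Big(\frac{m'}{2\,{\rm GeV}}\Big)^6\Big(\frac{|U'|^2}{10^{-5}}\Big)^2.\tag{13}$$

The poorly known hadronic width of $s$ enters only the range of validity.

CMS describes its reach as $|U'|^2=10^{-6}$–$10^{-5}$ for $m'=2$–$4$ GeV. We have not used its tabulated contour, so the following number is only illustrative. If the point $(2\ {\rm GeV},10^{-5})$ is excluded, Eq. (13) holds for $\lambda_s\le0.6$ GeV/m and improves on Eq. (7) by a factor $140\,{\rm BR}(s\to\mu\mu)$.

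## 3. Relation to singlet scalar bounds

The new limits cover singlet parameters that are otherwise open. As an example take $m_s=2$ GeV. The perturbative widths of Ref. [14] into $\mu\mu$, $s\bar s$ and $gg$ are about $(1.4,\ 2.3,\ 5.3)\times10^{-8}\,\theta^2$ GeV. Then $B_h\approx0.84$ and $\lambda_s\approx9\times10^8\,\theta^2$ GeV/m.

Table 1 spans $\theta\approx(1\text{–}7)\times10^{-5}$, below the meson-decay limits compiled in Refs. [1,14]. At $\theta=5\times10^{-5}$ and $B_s\approx1$, DELPHI gives $|U|^2<1.2\times10^{-4}$. Eq. (9) gives $|U|^2<2.2\times10^{-5}$ in the least favorable case, and $1.5\times10^{-5}$ for $\lambda_0=7$ GeV/m.

Precision tests bound $|U_\mu|^2$ independently of how $N$ decays, at the level of $10^{-4}$–$10^{-3}$ [16]. Eq. (9) is stronger over most of Table 1. The singlet lifetimes involved are far too short to affect nucleosynthesis.

For a single Majorana HNL, Eq. (1) also induces

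$$\Gamma(s\to\nu\nu)=\frac{g_s^2|U|^4m_s}{16\pi}.\tag{14}$$

This must be included in $\lambda_s$ and $B_h$, and it places an upper edge on the excluded range of $|U|^2$. In the example above it is a 7% addition to the width for $g_s=10^{-3}$ and $|U|^2=2\times10^{-5}$. It is suppressed for a quasi-Dirac pair with a lepton-number-conserving coupling to $s$.

## 4. Conclusions

We have derived an inequality that transfers LHC limits on weakly decaying HNLs to the cascade $N\to\nu s$, without knowledge of the efficiency beyond A1–A3. Applied to the CMS shower search, it gives what is to our knowledge the strongest limit on $|U_\mu|^2$ for $2\lesssim m_N\lesssim10$ GeV and a long-lived, hadronically decaying singlet. The gain over DELPHI approaches an order of magnitude. The shower result applies equally to other bosons emitted isotropically in $N\to\nu X$, such as axionlike particles.

We do not improve the limits for heavier HNLs, for invisible singlets, for electron or tau mixing, or for purely Dirac HNLs. For electron mixing and Dirac HNLs, appendix A.3 shows that the method needs more information about the efficiency.

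## Appendix A. Methodology

### A.1 Event rates

Let $\omega$ denote the event before the HNL decays, including the HNL momentum $p$. By A1, its distribution per unit squared mixing is the same in both models. Let $r$ be the distance to the visible decay, and set $t=r/p$.

Denote the weighted efficiency by $\epsilon(\omega,t,y)$. For showers it refers to hadronic energy. For dimuons it is averaged uniformly over $u\in[0,1]$, where the muons carry momentum fractions $yu$ and $y(1-u)$. Define

$$G(\lambda,y)=\int d\omega\,dt\;\epsilon(\omega,t,y)\,e^{-\lambda t}.\tag{A1}$$

This is nonincreasing in $\lambda$ and nondecreasing in $y$.

In the minimal model, $t$ has density $\lambda e^{-\lambda t}$. Hence $\mathcal E(\lambda)=\lambda F(\lambda)$, where $F$ is the Laplace transform of a positive measure, and

$$F(\lambda)\le\int_0^1dy\;w(y)\,G(\lambda,y).\tag{A2}$$

Here $w$ is the spectrum of $y$, including branching fractions. The inequality arises because we count electron showers as hadronic, and maximize the dimuon spectrum over $u$.

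In the cascade, isotropy makes $y$ uniform, with density $c(y)=1/(1-\rho)$ on $[\rho,1]$. For $s\to\mu\mu$, $u$ is uniform on $|u-\tfrac12|<\beta/2$. By A2, widening this interval to $[0,1]$ cannot increase the efficiency. Therefore

$$S\ge|U|^2B_sB_X\int dy\,c(y)\int d\omega\,dt\;\epsilon\,\phi(t),\tag{A3}$$

where $\phi$ is the density of the sum of the two flight distances,

$$\phi(t)=\int_0^tdt'\;\lambda_Ne^{-\lambda_Nt'}\,\frac{\lambda_s}{y}\,e^{-\lambda_s(t-t')/y}.\tag{A4}$$

This convolution replaces the single exponential with summed decay lengths used in Ref. [1]. Bounding either exponential by its minimum over $t'$, and using $y\le1$ in the second case, gives

$$\phi\ge\frac{\lambda_s}{y}e^{-\lambda_st/y}\big(1-e^{-\lambda_Nt}\big),\qquad\phi\ge\lambda_Ne^{-\lambda_Nt}\big(1-e^{-\lambda_st}\big).\tag{A5}$$

### A.2 Weak-decay spectra

Both CMS analyses simulate Majorana HNLs. The Dirac limit of Ref. [11] is obtained by rescaling the lifetime. Spin-dependent terms cancel between charge-conjugate channels, so the HNL can be treated as unpolarized.

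For massless final states, each term of the squared amplitude is proportional to $s_{12}(m'^2-s_{12})$, where $s_{12}$ is the squared mass of one pair. In terms of momentum fractions $x_i$, the phase space is proportional to

$$\frac{ds_{12}\,dx_1\,dx_3}{1-x_3},\qquad0<s_{12}<(1-x_3)\,m'^2 .$$

Integrating over $s_{12}$ gives the normalized density on the simplex $x_1+x_2+x_3=1$,

$$f(x_3)=2(1-x_3)(1+2x_3).\tag{A6}$$

Its marginals are the familiar spectra from muon decay in flight [17]. They give

$$P(x_1<\delta)=\tfrac53\delta-\delta^3+\tfrac13\delta^4,\qquad P(x_3>1-\delta)=2\delta^3-\delta^4.\tag{A7}$$

We need the tail $T(y)=\int_y^1w$, and will show that

$$T(y)\le\min\big[\kappa(1-y),\ T_0\big].\tag{A8}$$

**Dimuons.** Particle 3 is one of the muons. Symmetrizing in charge and including the Jacobian $y$, the density in $(y,u)$ is

$$B'y\,\big\{2+y-2y^2[u^2+(1-u)^2]\big\}\le B'(2y+y^2-y^3)\equiv w(y).\tag{A9}$$

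This function increases to $2B'$ at $y=1$ and integrates to $13B'/12$. Thus $\kappa=2B'$ and $T_0=13B'/12$.

**Showers.** In units of $G_F^2m'^5|U'|^2/96\pi^3$, the Majorana partial widths are [15]:

| Channel | $3\nu$ | $\nu\mu\mu$ | $\mu e\nu$ | $\nu ee$ | $\nu q\bar q$ | $\mu q\bar q'$ |
|---|---|---|---|---|---|---|
| Width | 1 | 0.588 | 1 | 0.126 | 1.54 | $3+n_c$ |

The charm contribution satisfies $0\le n_c\le3$, so the total is $n_w=7.25+n_c\le10.3$.

The first two channels produce no shower. In $\mu e\nu$, whose branching fraction is $b=1/n_w$, the shower comes from particle 3. In the last three channels, with combined fraction $a=(4.67+n_c)/n_w\le0.75$, only particle 1 escapes. With $\delta=1-y$, Eq. (A7) gives

$$T=\tfrac53a\,\delta-(a-2b)\delta^3+\big(\tfrac13a-b\big)\delta^4\le\tfrac53a\,\delta\le1.25\,\delta,\tag{A10}$$

because $b\le a/2$. Also $T\le a+b<0.85$.

A massive charm quark raises the coefficient $5/3$ for its channel to the rest-frame average $\langle m'/2E_\mu\rangle$, but reduces $n_c$. For $m_c=1.3$ GeV and $m'=3.3$ GeV these are about 2.3 and 1, giving an overall coefficient of 1.2. Channels with a tau contribute less than 2% of the width. We adopt $\kappa=1.3$ and $T_0=0.85$.

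For both searches, $y_0=e^{-T_0/\kappa}$ gives the values in Eq. (4).

### A.3 Proof of Eq. (3)

A nonnegative, nondecreasing function is a positive superposition of step functions. An inequality between the tails of two spectra therefore carries over to their integrals against $G(\lambda,\cdot)$. This is the standard criterion for stochastic ordering.

Insert the first bound of Eq. (A5) in Eq. (A3) and discard $y<y_0$. On the remaining range $\lambda_s/y\le\lambda_s/y_0$, so

$$S\ge|U|^2B_sB_X\big(1-e^{-\lambda_Nt_-}\big)\,\lambda_s\int_{y_0}^1\frac{dy}{y}\,c(y)\,G\Big(\frac{\lambda_s}{y_0},y\Big).\tag{A11}$$

Let $\bar y=\max(y,y_0)$. The tail above $y$ of the spectrum in Eq. (A11) is $I(y)=\int_{\bar y}^1c(y')\,dy'/y'$. There are three cases.

1. If $\rho\le\bar y$ and $y\ge y_0$, then $I\ge\ln(1/y)\ge1-y\ge T/\kappa$.
2. If $\rho\le\bar y$ and $y<y_0$, then $I\ge\ln(1/y_0)=T_0/\kappa\ge T/\kappa$.
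3. If $\rho>\bar y$, then $I=\ln(1/\rho)/(1-\rho)\ge1\ge T/\kappa$.

By Eq. (A2), the integral in Eq. (A11) is therefore at least $F(\lambda_s/y_0)/\kappa$. Since $\lambda_sF(\lambda_s/y_0)=y_0\mathcal E(\lambda_s/y_0)$, this proves the first entry of Eq. (3).

The second entry follows in the same way from the second bound of Eq. (A5), using $\int_y^1c\ge1-y\ge T/\kappa$. ∎

To test optimality, take $N$ prompt, $\rho\to0$, $\beta\to1$ and $\lambda_s\to0$. Choose an efficiency supported on $y>1-\delta$ and, for dimuons, on $u$ near $1/2$. As $\delta\to0$, the cascade and weak spectra contribute $\delta$ and $w(1)\delta$ respectively. No constant smaller than $w(1)$ can then replace $\kappa$. This value is $2B'$ for dimuons and about 1.2 for showers.

The same example shows why two cases are not covered. A left-handed Dirac HNL has $c(y)=2(1-y)$, which contributes only $\delta^2$. For electron mixing, semileptonic weak decays are fully visible, so their contribution does not vanish with $\delta$.

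### A.4 Lifetime dependence and the range of $\lambda_0$

Let $\langle\cdot\rangle$ denote the weighted average over selected minimal-model events at $\lambda_0$. Jensen's inequality gives

$$\frac{F(\lambda)}{F(\lambda_0)}=\big\langle e^{-(\lambda-\lambda_0)t}\big\rangle\ge e^{-(\lambda-\lambda_0)\langle t\rangle}.\tag{A12}$$

On the exclusion contour, $|U'|^2=1/\mathcal E(\lambda')$. As in the CMS interpolation, we neglect the slow change of the branching fractions between nearby masses. The lowest point of the contour then satisfies $d\mathcal E/d\lambda=0$, which means $\lambda_0\langle t\rangle=1$. Thus

$$\mathcal E(\lambda)\ge\frac1{U_0^2}\,\frac{\lambda}{\lambda_0}\,e^{1-\lambda/\lambda_0}.\tag{A13}$$

Eq. (9) follows from Eq. (3), with $\kappa U_0^2=6.0\times10^{-6}$. Without the stationarity condition, Eq. (5) still applies and is weaker by at most a factor $e$ in its range of validity.

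For the upper end of Eq. (10), take $m'\le3.3$ GeV and $n_w\le10.3$:

$$\lambda_0\le\frac{n_wG_F^2m'^6U_0^2}{96\pi^3\,\hbar c}\le14.2\ {\rm GeV/m}.$$

For the lower end, $t=r_T/p_T$. The muon system ends at $r_T=8$ m, and the selection requires $p_T^{\rm miss}>30$ GeV [11]. Hence $\lambda_0=1/\langle t\rangle\ge3.7$ GeV/m.

### A.5 Finite HNL mass

This subsection estimates the error in A1 and is not part of the proof. The production rate and lepton spectrum change at order $m_N^2/m_W^2$, by a few percent at 10 GeV.

The singlet also receives a transverse kick $k_\perp\le\sqrt{y(1-y)}\,m_N$. This mainly affects the shower requirement $\Delta\phi>2.8$, a window of half-width $\Delta=0.34$ about the back-to-back direction. For a symmetric unimodal distribution of the acoplanarity, a shift $|\delta\phi|\le\Delta$ loses at most a fraction $|\delta\phi|/2\Delta$ of the accepted events.

For typical values $y=0.75$ and $p_T=37$ GeV,

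$$\langle|\delta\phi|\rangle\approx\frac2\pi\,\frac{k_\perp}{y\,p_T}\approx0.1\,\frac{m_N}{10\ {\rm GeV}}.$$

We therefore expect Table 1 to weaken by no more than about 20% at $m_N=10$ GeV, and by less at lower masses.
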